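\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Trd}{\operatorname{Trd}}
\newcommand{\tr}{\operatorname{tr}}

\numberwithin{equation}{section}

\title[Azumaya loci for Lie superalgebras]
{Azumaya loci and smooth loci for basic classical Lie superalgebras in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

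\begin{document}

\begin{abstract}
For the enveloping algebra of a basic classical Lie superalgebra in odd characteristic, under the usual restrictions on the characteristic, we determine the Azumaya locus, and the normal and smooth loci of the centre. The Azumaya and smooth loci coincide exactly when all odd roots are isotropic. In every case, the simple supermodules of maximal dimension occur exactly at the smooth points of the centre extended by the ghost element. This decides the simplicity of baby Verma modules for arbitrary $p$-characters.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Which simple modules of an enveloping algebra are as large as possible? For the Lie algebra $\g_0$ of a reductive group in characteristic $p>0$, the answer is geometric. The enveloping algebra $U(\g_0)$ is a finite module over its centre, whose spectrum $X$ is called the \emph{Zassenhaus variety}. The central characters of the simple modules of maximal dimension form an open subset of $X$, the \emph{Azumaya locus}. Brown and Goodearl \cite{BGl} proved that this is precisely the smooth locus of $X$; see also Brown and Gordon \cite{BGn}. Since Veldkamp's Theorem \cite{V} gives equations for $X$, the question is reduced to the rank of a Jacobian matrix. A point of $X$ is a compatible pair $(\chi, W\lambda)$ of a $p$-character and a Weyl group orbit of weights.

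What is the answer for a basic classical Lie superalgebra $\g=\g_0\oplus\g_1$? The enveloping algebra $U(\g)$ is again finite over its centre $Z$. But the Brown--Goodearl argument rests on finite global dimension, which $U(\g)$ lacks as soon as $\g$ has an isotropic odd root. Wei, Zheng and Shu \cite{WZS} observed that the Azumaya and smooth loci are not always related as they are for Lie algebras. The problem is thus to find both loci, and to find the correct super-analogue of the Brown--Goodearl Theorem.

Let us recall what is known. Wang and Zhao \cite{WZ} began the systematic study of modules over the reduced enveloping algebras of $\g$. Zhao gave a simplicity criterion for baby Verma modules with semisimple $p$-character \cite{Z2}, and reduced the typical blocks to blocks of $\g_0$ when $\g$ is of type I \cite{Z1}. Shu, Zheng and Ren \cite{SZR} proved that $\Spec Z$ is birational to $X$. In characteristic zero, Gorelik \cite{G1} constructed a \emph{ghost element} $T\in U(\g)$, which commutes with even elements and anticommutes with odd ones; for $\osp(1|2n)$ see also \cite{ABF}. She used it in her study \cite{G2} of strongly typical representations.

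In this paper we solve the problem for all $p$-characters, and for all the superalgebras listed in Section \ref{subsec:list}, the exceptional ones included. There is a normalization morphism $\varphi:X\to\Spec Z$. Let $x=(\chi,W\lambda)$, where $\lambda$ is shifted by $\rho$, and let $\m=\varphi(x)$. Call $\lambda$ \emph{typical} (resp., \emph{strongly typical}) if it is orthogonal to no isotropic odd root (resp., to no odd root). We prove the following.
\begin{itemize}
\item[(A)] $\m$ is a normal point if and only if $\lambda$ is typical. It is a smooth point if and only if, in addition, $X$ is smooth at $x$ (Theorem \ref{thm:normal}).
\item[(B)] $\m$ is an Azumaya point if and only if $\lambda$ is strongly typical and $X$ is smooth at $x$ (Theorem \ref{thm:Azumaya}).
\item[(C)] $\m$ annihilates a simple \emph{supermodule} of maximal dimension if and only if $\Spec Z[T]$ is smooth at the points over $\m$ (Theorem \ref{thm:super}).
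\end{itemize}
By (A) and (B), the equality of the Azumaya and smooth loci fails for $\osp(2m+1|2n)$ and $G(3)$, and holds in all the other cases. Statement (C) is the form of the Brown--Goodearl Theorem which holds without exception. The queer and periplectic superalgebras are not treated here.

The paper is organized as follows. Section \ref{sec:prelim} collects what we need about $\g$ and $\g_0$. In Section \ref{sec:Verma} we construct $\varphi$ from the family of baby Verma modules. In Section \ref{sec:ghost} we obtain $T$ from the decomposition of $U(\g)$ into $U(\g_0)$ and an exterior algebra. Wherever $T$ is invertible, every module is a direct summand of one induced from $\g_0$, and this replaces finite global dimension. Sections \ref{sec:normal}--\ref{sec:super} prove (A)--(C), in this order. The main step toward (B) and (C) is Proposition \ref{prop:rank}, which computes the rank of the trace form of a baby Verma module as the rank of $T$.

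The following symbols are used throughout:
\begin{alignat*}{2}
&U,\ U_0 & \qquad & \text{the enveloping algebras of $\g$, $\g_0$}\\
&Z,\ Z_p & \qquad & \text{the centre and the $p$-centre of $U$; Section \ref{subsec:U}}\\
&N & \qquad & \text{the dimension of baby Verma modules; \eqref{N}}\\
&X=\Spec R & \qquad & \text{the Zassenhaus variety of $\g_0$; \eqref{X}}\\
&T & \qquad & \text{the ghost element; \eqref{T}}
\end{alignat*}

\section{Preliminaries}\label{sec:prelim}

\subsection{}\label{subsec:list}
The base field $\Bbbk$ is algebraically closed of characteristic $p>2$. We let $\g$ be one of
$$\mathfrak{gl}(m|n),\quad \mathfrak{sl}(m|n)\ (p\nmid m-n),\quad \osp(m|2n),\quad D(2,1;a),\quad F(4),\quad G(3),$$
where $m,n\ge1$, $a\in\Bbbk\setminus\{0,-1\}$, and $p>3$ in the last three cases. It has a non-degenerate even invariant supersymmetric form $(\ ,\ )$. There is a connected reductive group $G$, with simply connected derived group and with $\operatorname{Lie}G=\g_0$, which acts on $\g$ by automorphisms preserving the form, so that the differential of the action is the adjoint action. The prime $p$ is good for $G$.

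Fix a maximal torus $H\subset G$, with Lie algebra $\h$ and Weyl group $W$, and set $r=\dim\h$. The zero weight space of $H$ in $\g$ is $\h$, and the other weight spaces are one-dimensional. Let $\Delta=\Delta_0\sqcup\Delta_1$ be the set of roots, even and odd. We denote a root and its differential by the same letter, and transport the form to $\h^*$. Inspection of the root systems shows the following.
\begin{itemize}
\item[(R1)] Every root is non-zero in $\h^*$. If two odd roots $\alpha,\beta$ are proportional in $\h^*$, then $\alpha=\pm\beta$.
\item[(R2)] Let $\alpha\in\Delta_1$. Either $(\alpha,\alpha)=0$, and the roots in $\mathbb{R}\alpha$ are $\pm\alpha$; or $(\alpha,\alpha)\ne0$, and they are $\pm\alpha,\pm2\alpha$.
\end{itemize}
In the first case $\alpha$ is called \emph{isotropic}. Non-isotropic odd roots exist exactly when $\g$ is $\osp(2m+1|2n)$, $m\ge0$, or $G(3)$.

A \emph{positive system} $\Delta^+$ is the set of roots which are positive on a generic real cocharacter. It gives a decomposition $\g=\n^-\oplus\h\oplus\n^+$, and the element
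$$\rho=\tfrac12\sum_{\beta\in\Delta_0^+}\beta-\tfrac12\sum_{\beta\in\Delta_1^+}\beta\ \in\h^*.$$
For $\beta\in\Delta^+$ we choose $e_\beta\in\g_\beta$, $f_\beta\in\g_{-\beta}$ so that $\mu([e_\beta,f_\beta])=(\mu,\beta)$ for all $\mu\in\h^*$. We set
\begin{equation}\label{N}
\ell=\dim\g_1=2|\Delta_1^+|,\qquad N=p^{|\Delta_0^+|}\,2^{|\Delta_1^+|}.
\end{equation}

\begin{definition}\label{def:typical}
An element $\lambda\in\h^*$ is \emph{typical} if $(\lambda,\alpha)\ne0$ for all isotropic $\alpha\in\Delta_1$. It is \emph{strongly typical} if $(\lambda,\alpha)\ne0$ for all $\alpha\in\Delta_1$.
\end{definition}

\subsection{}\label{subsec:U}
Set $U=U(\g)$, $U_0=U(\g_0)$, and let $\sigma$ be the parity automorphism of $U$. Fix a basis $y_1,\dots,y_\ell$ of $\g_1$. The ordered products $y_I$, $I\subset\{1,\dots,\ell\}$, form a basis of $U$ as a left, and as a right $U_0$-module. For a proof which includes $p=3$, see Masuoka \cite[Sect.~3]{M}; the condition $[y,[y,y]]=0$, $y\in\g_1$, required there holds for our $\g$.

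Let $Z$ be the centre of $U$ as an ordinary algebra. It includes the polynomial algebra $Z_p$ generated by all $z^p-z^{[p]}$, $z\in\g_0$. The spectrum of $Z_p$ is the Frobenius twist $\g_0^{*(1)}$. Given $\chi\in\g_0^*$, let $U_\chi$ be the quotient of $U$ by the relations $z^p-z^{[p]}=\chi(z)^p$. The $Z_p$-module $U$ is free of rank $p^rN^2$. It has as a basis the \emph{restricted monomials} in a homogeneous basis of $\g$, that is, the ordered monomials with exponents $<p$ for even elements and $<2$ for odd ones.

The next lemma is a form over $Z_p$ of a known result; cf.\ \cite{FP}, \cite[Sect.~2]{WZ}.

\begin{lemma}\label{lem:int}
There is an even $Z_p$-linear map $\int:U\to Z_p$ such that the pairing $(u,v)\mapsto\int uv$ is supersymmetric, and induces an isomorphism $U\simeq\operatorname{Hom}_{Z_p}(U,Z_p)$.
\end{lemma}
\begin{proof}
Let $\int$ be the coefficient of the unique restricted monomial $u_{\rm top}$ of the largest degree, say $D$. Given restricted monomials $u,v$ with $\deg u+\deg v\le D$, we have $\int uv=\pm1$ if their exponents are complementary, and $\int uv=0$ otherwise. So the Gram matrix, suitably ordered, is triangular with diagonal entries $\pm1$.

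For supersymmetry it suffices to prove $\int[z,u]=0$ for homogeneous $z\in\g$ and restricted monomials $u$. Since $\operatorname{ad}z$ does not raise the degree, we may take $u=u_{\rm top}$. If $z$ is odd, use parity. If $z$ is even, the value is $(p-1)\tr(\operatorname{ad}z|_{\g_0})+\tr(\operatorname{ad}z|_{\g_1})$. This is zero, since $\operatorname{ad}z$ preserves non-degenerate forms on $\g_0$ and $\g_1$.
\end{proof}

\subsection{}\label{subsec:even}
Define $\wp:\h^*\to\h^{*(1)}$ by $\wp(\lambda)(h)^p=\lambda(h)^p-\lambda(h^{[p]})$. This is a $W$-equivariant \'etale isogeny. Its kernel $\Lambda$ has order $p^r$, and contains all roots and $\rho$. We regard $\h^*\subset\g_0^*$, extending by zero on the root spaces. An element $\chi\in\g_0^*$ is \emph{regular} if its stabilizer in $G$ has dimension $r$.

We will use the following known results on $\g_0$. For (E1), (E2) see \cite{J2}; for (E3) see \cite{V}, \cite{MR}, \cite{BGn}; for (E4) see \cite{P}, \cite{J1}, \cite{BGn}.
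\begin{itemize}
\item[(E1)] The quotient $\cc=\h^*/W$ is an affine space, and restriction identifies it with $\g_0^*/\!/G$. Let $\pi:\g_0^*\to\cc$ be the quotient morphism. For every $\kappa\in\h^*$ and every positive system,
$$\pi^{-1}(W\kappa)=G\cdot\{\chi\mid\chi(\n_0^+)=0,\ \chi|_\h=\kappa\}.$$
For general $\kappa$ this fibre is the orbit $G\kappa$.
\item[(E2)] The non-regular elements form a closed subset of codimension at least $2$. At regular elements, $\pi$ is smooth.
\item[(E3)] The spectrum of the centre of $U_0$ is isomorphic to
\begin{equation}\label{X}
X=\Spec R:=\g_0^{*(1)}\times_{\cc^{(1)}}\cc,
\end{equation}
where $\cc\to\cc^{(1)}$ is induced from $\wp$. The ring $R$ is a normal domain, and is free of rank $p^r$ over $Z_p$.
\item[(E4)] Over the regular elements of $\g_0^{*(1)}$, the algebra $U_0$ is Azumaya over its centre, of degree $p^{|\Delta_0^+|}$.
\end{itemize}
The points of $X$ are thus the pairs $(\chi,W\lambda)$ with $\pi(\chi)=W\wp(\lambda)$. Those with the same $\chi$ are $(\chi,W(\lambda+\nu))$, $\nu\in\Lambda$. We regard $R$ as the abstract ring defined by \eqref{X}, and not as a subring of $U$.

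\begin{lemma}\label{lem:unramified}
The morphism $X\to\g_0^{*(1)}$ is \'etale at $(\chi,W\lambda)$ if and only if $\lambda+\nu\notin W\lambda$ for all $0\ne\nu\in\Lambda$.
\end{lemma}
\begin{proof}
The condition says that the stabilizers $W_\lambda\subset W_{\wp(\lambda)}$ coincide. Our morphism is flat, and has the same fibres as $\cc\to\cc^{(1)}$. Identify the completed local rings at $\lambda$ and at $\wp(\lambda)$ via $\wp$, and denote them by $\mathcal{O}$. Then the completed local rings of $\cc^{(1)}$ and $\cc$ are the invariant rings $\mathcal{O}^{W_{\wp(\lambda)}}\subset\mathcal{O}^{W_\lambda}$. This finite extension is unramified exactly when it is trivial. As $W$ acts faithfully on $\h^*$, that means $W_\lambda=W_{\wp(\lambda)}$.
\end{proof}

\subsection{}\label{subsec:modules}
A \emph{module} is not assumed to be graded; a graded one is called a \emph{supermodule}. Let $V$ be a finite-dimensional $U$-module. Suppose that its pairwise non-isomorphic composition factors have dimensions $d_i$ and multiplicities $m_i$. By the density theorem, the \emph{trace form} $(u,v)\mapsto\tr_V(uv)$ on $U$ has rank
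\begin{equation}\label{rank}
\operatorname{rk}V:=\sum_{p\,\nmid\, m_i}d_i^2 .
\end{equation}

By Clifford theory for the group generated by $\sigma$, a finite-dimensional supermodule is simple as a supermodule if and only if it is simple as a module, or has length two with non-isomorphic composition factors $S$, $S^\sigma$. In particular, this property depends only on the composition factors as a module.

\section{Baby Verma modules and the normalization of the centre}\label{sec:Verma}

\subsection{}\label{subsec:family}
Fix a positive system, and consider the affine space
$$Y=\{(\chi,\lambda)\in\g_0^{*(1)}\times\h^*\mid\chi(\n_0^+)=0,\ \chi|_\h=\wp(\lambda)\}.$$
For $(\chi,\lambda)\in Y$, let $V(\chi,\lambda)$ be the $U_\chi$-supermodule freely generated by an even vector $v$ subject to $\n^+v=0$ and $hv=(\lambda-\rho)(h)v$, $h\in\h$. The restricted monomials in the $f_\beta$, applied to $v$, form a basis, so that $\dim V(\chi,\lambda)=N$. We write $V(\lambda)$ for $V(\wp(\lambda),\lambda)$.

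The twist of $V(\chi,\lambda)$ by $g\in G$ is called a \emph{baby Verma module over the point} $(g\chi,W\lambda)\in X$. These modules form an algebraic family, which is given by an algebra map
$$\Phi:U\to\operatorname{Mat}_N(\Bbbk[G\times Y]).$$
By (E1), the morphism $G\times Y\to X$, $(g,\chi,\lambda)\mapsto(g\chi,W\lambda)$ is surjective. Moreover, in lifting a point of $X$ we may prescribe both the positive system and the representative $\lambda$ of the $W$-orbit.

Every simple supermodule is, up to parity change, a quotient of a baby Verma module. Indeed, after a twist we may assume that its $p$-character vanishes on $\n_0^+$. Then $\n^+$ acts nilpotently, and its invariants contain a homogeneous $\h$-eigenvector.

The Casimir element $\Omega\in Z$ is $G$-invariant, and acts on $V(\chi,\lambda)$ by the scalar $(\lambda,\lambda)-(\rho,\rho)$.

\begin{lemma}\label{lem:generic}
The following hold for all $\lambda$ in a dense open subset of $\h^*$.

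(1) The modules $V(\lambda+\nu)$, $\nu\in\Lambda$, are simple, and $\Omega$ takes distinct values on them. The algebra $U_{\wp(\lambda)}$ is the product of the corresponding $p^r$ matrix algebras.

(2) The isomorphism class of the module $V(\lambda)$ does not depend on the positive system.
\end{lemma}
\begin{proof}
(1) We use Shapovalov's leading-term argument. Given restricted monomials $e^A$ in the $e_\beta$ and $f^B$ in the $f_\beta$, let $M_{AB}(\lambda)$ be the coefficient of $v$ in $e^Af^Bv\in V(\lambda)$. Filter $U$ by giving degree $1$ to the root vectors and degree $2$ to $\h$. In the associated graded algebra the only non-zero brackets among the generators are the $[e_\beta,f_\beta]$. Hence $M_{AB}$ is a polynomial of degree at most $(|A|+|B|)/2$. Its component of that degree is zero if $A\ne B$, and is $\pm\prod_\beta A_\beta!\,(\lambda,\beta)^{A_\beta}\ne0$ if $A=B$. Therefore $\det(M_{AB})$ is a non-zero polynomial.

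Where it does not vanish, every non-zero submodule of $V(\lambda)$ contains a vector in which $v$ has a non-zero coefficient. Such a vector generates $V(\lambda)$, since $\n^-$ acts nilpotently. Thus $V(\lambda)$ is simple. The values $(\lambda+\nu,\lambda+\nu)$ are distinct outside finitely many affine hyperplanes. The last assertion follows from $\dim U_{\wp(\lambda)}=p^rN^2$.

(2) By Part 1, the module defined by another positive system, with $\rho'$ in place of $\rho$, is isomorphic to some $V(\lambda+\nu)$. Then
$$(\lambda,\lambda)-(\rho',\rho')=(\lambda+\nu,\lambda+\nu)-(\rho,\rho).$$
If $\nu\ne0$, this confines $\lambda$ to an affine hyperplane. There are only finitely many such hyperplanes to remove.
\end{proof}

The next result makes the birational equivalence of \cite{SZR} explicit in the form we need. Let $F$ and $K$ be the fraction fields of $Z_p$ and $R$, respectively.

\begin{prop}\label{prop:normalization}
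(1) There is an embedding $Z\subset R$ of $Z_p$-algebras such that $z\in Z$ acts by the scalar $z(x)$ on every baby Verma module over $x\in X$, for every positive system. It makes $R$ the normalization of $Z$.

(2) $U\otimes_{Z_p}F$ is a central simple $K$-algebra of degree $N$. The reduced characteristic polynomial of $u\in U$ has coefficients in $R$. It specializes at $x\in X$ to the characteristic polynomial of $u$ on any baby Verma module over $x$.

(3) All baby Verma modules over the same point have the same composition factors.
\end{prop}
\begin{proof}
By Lemma \ref{lem:generic}(1) and (E1), the kernel of $\Phi$ maps to zero in $U_\chi$ for a dense set of $\chi$. Since $U$ is free over $Z_p$, $\Phi$ is injective. The general member of the family is simple, so $\Phi(Z)$ consists of scalar matrices. Thus $Z$ and $R$ are both subrings of the domain $\Bbbk[G\times Y]$.

For general $\chi$, the algebra $U_\chi$ is a product of $p^r$ matrix algebras of degree $N$. Hence $U$ is separable over $Z_p$ near $\chi$, and its centre is \'etale of rank $p^r$ there. It follows that $ZF$ is a separable field extension of $F$ of degree $p^r$, over which $U\otimes_{Z_p}F$ is central simple of degree $N$.

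The members of the family over a general point of $X$ have the same $p$-character and the same value of $\Omega$. They are isomorphic by Lemma \ref{lem:generic}(1). So every $z\in Z$ is constant on the general fibres of $G\times Y\to X$. Being algebraic over $K$, it is then purely inseparable over $K$. It is also separable, whence $z\in K$. Comparing degrees gives $ZF=K$. Since $R$ is normal, and $Z$, $R$ are finite over $Z_p$, the ring $R$ is the normalization of $Z$. By Lemma \ref{lem:generic}(2), the embedding does not depend on the positive system. This proves Part 1.

The map $\Phi$ splits the central simple algebra over the function field of $G\times Y$. Hence the characteristic polynomial of $\Phi(u)$ is the reduced one. Its coefficients lie in $K$ and are integral over $Z_p$, so they lie in $R$. This proves Part 2. Part 3 follows by the Brauer--Nesbitt Theorem.
\end{proof}

We denote the normalization morphism by $\varphi:X\to\Spec Z$, and the reduced trace by $\Trd:U\to R$. Note that $U$ is prime, and that $N$ is the maximal dimension both of simple modules and of simple supermodules.

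\subsection{}\label{subsec:singular}
Let $\alpha\in\Delta_1$. We say that a positive system containing $\alpha$ is \emph{adapted to} $\alpha$, if some real cocharacter vanishes on $\alpha$ and is positive on all positive roots outside $\mathbb{R}\alpha$. Such a system is obtained by perturbing a generic real cocharacter which vanishes on $\alpha$.

\begin{lemma}\label{lem:singular}
Suppose that the positive system is adapted to $\alpha\in\Delta_1$, and set $f=f_\alpha$. Let $(\chi,\lambda)\in Y$ with $(\lambda,\alpha)=0$.

(1) If $\alpha$ is isotropic, then $v\mapsto fv$ defines a non-zero module map $V(\chi,\lambda-\alpha)\to V(\chi,\lambda)$. Its image is a proper graded submodule.

(2) If $\alpha$ is not isotropic, then $v\mapsto f^pv$ defines a non-zero, parity-reversing module endomorphism $J$ of $V(\chi,\lambda)$, and $J^2=\chi(f^2)^p$. If $\chi(f^2)=0$, then $\operatorname{Ker}J=\operatorname{Im}J$.
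\end{lemma}
\begin{proof}
For the moment let $(\chi,\lambda)\in Y$ be arbitrary. Set $e=e_\alpha$, $\mu=\lambda-\rho$. Since the system is adapted, $e_\beta f^kv=0$ for all $k$ and all positive $\beta\notin\mathbb{R}\alpha$. Induction gives
$$ef^{2j}v=-j(\alpha,\alpha)f^{2j-1}v,\qquad ef^{2j+1}v=\big((\mu,\alpha)-j(\alpha,\alpha)\big)f^{2j}v .$$
If $2\alpha$ is a root, $e^2$ and $f^2$ span the root spaces for $\pm2\alpha$. So $f^kv$ is killed by $\n^+$ as soon as it is killed by $e$. This applies to $fv$ when $(\mu,\alpha)=0$. Comparing the values of $\Omega$ on $v$ and $fv$ in that case, we obtain $2(\rho,\alpha)=(\alpha,\alpha)$.

Now assume $(\lambda,\alpha)=0$, so that $(\mu,\alpha)=-(\alpha,\alpha)/2$.

(1) We have $efv=0$, which gives the map. In the same way we have a non-zero map $V(\chi,\lambda)\to V(\chi,\lambda+\alpha)$. The composite of the two is zero since $f^2=0$. So the first map is not surjective.

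(2) Taking $j=(p-1)/2$ we see $ef^pv=0$. The odd vector $f^pv$ has the same $\h$-weight as $v$, which gives $J$. We have $J^2v=(f^2)^pv=\chi(f^2)^pv$. Identify $V(\chi,\lambda)$ with the image of $U(\n^-)$ in $U_\chi$. This is a free right module over $\Bbbk[f]/(f^{2p}-\chi(f^2)^p)$, and $J$ is the right multiplication by $f^p$. The remaining assertions follow.
\end{proof}

\section{The ghost element}\label{sec:ghost}

We adapt Gorelik's element \cite{G1} to characteristic $p$, using the fact that $U\supset U_0$ is a Frobenius extension; cf.\ Bell and Farnsteiner \cite{BF}.

\subsection{}\label{subsec:ghost1}
Set $\mathcal{F}_j=\sum_{|I|\le j}U_0\,y_I$. These are $G$-stable $U_0$-subbimodules of $U$, and $\mathcal{F}_i\mathcal{F}_j\subset\mathcal{F}_{i+j}$. Since $G$ acts trivially on $\wedge^\ell(\g_1)$, the coefficient of $y_1\cdots y_\ell$ defines a $G$-equivariant $U_0$-bimodule map
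$$E:U\to U/\mathcal{F}_{\ell-1}\simeq U_0 .$$
In this section we filter $U$ by giving degree $1$ to $\g_1$ and degree $2$ to $\g_0$. Then $E$ lowers the degree by $\ell$.

Let $I^c$ denote the complement of $I$. The element $E(y_{I^c}y_{I'})$ has degree at most $|I'|-|I|$, and equals $\pm\delta_{I,I'}$ if $|I'|\le|I|$. Inverting this triangular matrix, we obtain a left $U_0$-basis $b_I$ of $U$ such that
\begin{equation}\label{dual}
E(b_Iy_{I'})=\delta_{I,I'},\quad \deg b_I\le\ell-|I|,\quad b_I\equiv\pm y_{I^c}\ \bmod\mathcal{F}_{\ell-|I|-1}.
\end{equation}
Since $\ell$ is even, $b_I$ has the same parity as $y_I$. Define
\begin{equation}\label{T}
T=\sum_I y_I\,\sigma(b_I).
\end{equation}

\begin{lemma}\label{lem:T}
(1) $T$ is non-zero, even and $G$-invariant, and has degree at most $\ell$. We have $uT=T\sigma(u)$ for all $u\in U$. In particular, $T^2\in Z$.

(2) If $T$ acts bijectively on a $U$-module $M$, then $M$ is a direct summand of $U\otimes_{U_0}M$.
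\end{lemma}
\begin{proof}
(1) By \eqref{dual}, $u\otimes u'\mapsto uE(u'\,\cdot\,)$ is a $G$-equivariant $U$-bimodule isomorphism from $U\otimes_{U_0}U$ onto the endomorphisms of the right $U_0$-module $U$. It sends $C=\sum_I y_I\otimes b_I$ to the identity. Hence $C$ is $G$-invariant, and $uC=Cu$ for all $u\in U$. Applying $u\otimes u'\mapsto u\sigma(u')$, we obtain the corresponding properties of $T$.

The parity and the degree are clear. Computing in the exterior algebra, we have
$$E(y_I\sigma(b_I))=(-1)^{\ell-|I|}(-1)^{|I|(\ell-|I|)}E(b_Iy_I)=1.$$
Thus $E(T)=2^\ell\ne0$.

(2) Since $T$ commutes with $U_0$, and $uC=Cu$, the map $M\to U\otimes_{U_0}M$, $w\mapsto\sum_I y_I\otimes T^{-1}b_Iw$ is $U$-linear. Its composite with the action map is $\sum_I y_I\sigma(b_I)T^{-1}=\operatorname{id}_M$.
\end{proof}

\subsection{}\label{subsec:ghost2}
As $T$ is $H$-invariant, it lies in $U(\h)+U\n^+$. So it acts on every $\n^+$-invariant vector of weight $\lambda-\rho$ by a scalar $t(\lambda)$, where $t$ is a polynomial of degree at most $\ell/2$. It follows that $T$ acts on $V(\chi,\lambda)$, and on its twists, as $t(\lambda)$ times the parity operator. Since $\Phi$ is injective, $t\ne0$. As an element of $R$, $T^2$ is the function
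\begin{equation}\label{T2}
(\chi,W\lambda)\mapsto t(\lambda)^2 .
\end{equation}
In particular, up to sign, $t$ does not depend on the positive system.

\begin{prop}\label{prop:t}
$t(\lambda)$ is a non-zero scalar multiple of $\prod_{\alpha\in\Delta_1^+}(\lambda,\alpha)$.
\end{prop}
\begin{proof}
By (R1) and the bound on the degree, it suffices to prove that $t$ vanishes on the hyperplane $\alpha^\perp$ for each $\alpha\in\Delta_1$. We may use a positive system adapted to $\alpha$. Let $\lambda\in\alpha^\perp$, and apply Lemma \ref{lem:singular}.

If $\alpha$ is isotropic, computing $T$ on the odd vector $fv$ in two ways gives $t(\lambda-\alpha)=-t(\lambda)$. Repeating this $p$ times gives $t(\lambda)=-t(\lambda)$. If $\alpha$ is not isotropic, computing $T$ on $f^pv$ gives $t(\lambda)=-t(\lambda)$ at once.
\end{proof}

\section{Normal points and smooth points}\label{sec:normal}

For $\alpha\in\Delta_1$, let $D_\alpha\subset X$ be the closed set of those $(\chi,W\lambda)$ for which $W\lambda$ meets $\alpha^\perp$. It is irreducible, being the image of
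$$G\times\{(\chi,\lambda)\in Y\mid(\lambda,\alpha)=0\}.$$
By \eqref{T2} and Proposition \ref{prop:t}, the zero set of $T^2$ in $X$ is the union of the $D_\alpha$.

\begin{lemma}\label{lem:divisors}
(1) If $\alpha$ is isotropic, then no point of $\varphi(D_\alpha)$ is normal.

(2) If $\alpha$ is not isotropic, then $\varphi(D_\alpha)$ contains a normal point.
\end{lemma}
\begin{proof}
(1) Use a positive system adapted to $\alpha$. For $(\chi,\lambda)\in Y$ with $\lambda\in\alpha^\perp$, Lemma \ref{lem:singular}(1) shows that $(g\chi,W\lambda)$ and $(g\chi,W(\lambda-\alpha))$ have the same image under $\varphi$. For general $\lambda\in\alpha^\perp$ these points are distinct. For otherwise some $w\in W$ would satisfy $w\lambda=\lambda-\alpha$ on the whole of $\alpha^\perp$, which fails at $\lambda=0$. So the general point of $\varphi(D_\alpha)$ is not normal. Since the non-normal locus is closed, the result follows.

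(2) Let $0\ne\nu\in\Lambda$. The function $2(\lambda,\nu)+(\nu,\nu)$ does not vanish identically on $\alpha^\perp$, since that would force $\nu\in\Bbbk\alpha$ and $(\nu,\nu)=0$. So we can choose $x=(\chi,W\lambda)\in D_\alpha$ with
$$(\lambda+\nu,\lambda+\nu)\ne(\lambda,\lambda)\quad\text{for all }0\ne\nu\in\Lambda.$$
Then $Z_p$ and $\Omega$ separate $x$ from all other points of $X$. By Lemma \ref{lem:unramified}, $R$ is unramified over $Z_p$ at $x$. Hence the fibre of $\varphi$ over $\m=\varphi(x)$ is a single reduced point. Nakayama's Lemma gives $Z_\m=R_\m$.
\end{proof}

\begin{lemma}\label{lem:hereditary}
If $\p\subset Z$ is a prime of height one with $T^2\notin\p$, then $Z_\p$ is normal.
\end{lemma}
\begin{proof}
The prime $\q=\p\cap Z_p$ has height one. By (E2)--(E4), $(U_0)_\q$ is an Azumaya algebra over a Dedekind domain which is finite over $(Z_p)_\q$. So every $(U_0)_\q$-module which is torsion-free over $(Z_p)_\q$ is flat.

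Let $L$ be a left ideal of $U_\p$. It is flat over $(U_0)_\q$, whence $U\otimes_{U_0}L$ is flat over $U_\q$. By Lemma \ref{lem:T}(2), $L$ is flat over $U_\q$, and so over $U_\p$. Being finitely generated over the Noetherian ring $U_\p$, it is projective. Thus $U_\p$ is a hereditary prime PI ring. By Robson and Small \cite{RS}, the centre of such a ring is a Dedekind domain. The centre here is $Z_\p$.
\end{proof}

\begin{theorem}\label{thm:normal}
Let $x=(\chi,W\lambda)\in X$, and set $\m=\varphi(x)$.

(1) $Z_\m$ is normal if and only if $\lambda$ is typical. In this case $x$ is the only point over $\m$, and $Z_\m$ is the local ring of $X$ at $x$.

(2) $Z_\m$ is regular if and only if $\lambda$ is typical and $X$ is smooth at $x$.
\end{theorem}
\begin{proof}
Part 2 follows from Part 1. If $\lambda$ is not typical, $Z_\m$ is not normal by Lemma \ref{lem:divisors}(1).

For the converse, let $d\in R$ be the product of the functions $(\lambda,\alpha)$ over all isotropic $\alpha\in\Delta_1$. We claim that $d^kR\subset Z$ for some $k>0$. Since $Z=U\cap K$, and $U$ is free over the normal ring $Z_p$, the ring $Z$ is the intersection of its localizations at primes of height one. Let $\p$ be such a prime at which $Z$ is not normal. By Lemma \ref{lem:hereditary}, $T^2\in\p$; in particular there are only finitely many such $\p$. Every prime of $R$ over $\p$ defines some $D_\alpha$, and $\alpha$ is isotropic by Lemma \ref{lem:divisors}(2). Hence $d$ lies in the Jacobson radical of the one-dimensional semilocal domain $R_\p$. The conductor of $Z_\p\subset R_\p$ includes a power of this radical. The claim follows.

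Thus $d^k\in Z$, and $Z$, $R$ coincide after $d^k$ is inverted. If $\lambda$ is typical, then $d^k\notin\m$, which completes the proof.
\end{proof}

\section{The Azumaya locus}\label{sec:Azumaya}

\subsection{}\label{subsec:rank}
The following proof compares a symmetrizing form with the reduced trace. Such a comparison is familiar for symmetric orders; cf.\ Braun \cite{B}. Our form is only supersymmetric, and we use $T$ to make it symmetric.

\begin{prop}\label{prop:rank}
Let $\m=\varphi(x)$. Assume that $Z_\m$ is regular, and that $T^2\notin\m^2$. Then $U_\m$ is free of rank $N^2$ over $Z_\m$, and every baby Verma module $V$ over $x$ satisfies
$$\operatorname{rk}V=\begin{cases}N^2&\text{if }T^2\notin\m,\\ N^2/2&\text{if }T^2\in\m.\end{cases}$$
\end{prop}
\begin{proof}
Since $U$ is free over $Z_p$, $U_\m$ is a maximal Cohen--Macaulay module over the regular ring $Z_\m$, and so is free. Its rank is $N^2$ by Proposition \ref{prop:normalization}(2).

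Let $\omega=\operatorname{Hom}_{Z_p}(Z,Z_p)$ be the canonical module of $Z$. Then $\omega_\m\simeq Z_\m$, and $\operatorname{Hom}_{Z_p}(U,Z_p)=\operatorname{Hom}_Z(U,\omega)$. So Lemma \ref{lem:int} gives an even $Z_\m$-linear map $\theta:U_\m\to Z_\m$ such that $\theta(uv)$ is a perfect supersymmetric pairing.

By Lemma \ref{lem:T}(1), $\theta(Tuv)=\theta(Tvu)$ for all $u,v$. The traces on a central simple algebra form a one-dimensional space. Hence there is $c\in K$ such that
\begin{equation}\label{compare}
\Trd(u)=c\,\theta(Tu),\quad u\in U_\m .
\end{equation}
As $T^2\notin\m^2$, we have $T\notin\m U_\m$, and so $\theta(TU_\m)=Z_\m$. Therefore $c\in R_\m=Z_\m$.

We claim that $c$ is a unit. If not, it lies in a prime of height one, so that $\Trd(U)$ vanishes on a prime divisor of $X$. By (E2), this divisor contains a point whose $p$-character is regular. Let $V'$ be a baby Verma module over that point. By Proposition \ref{prop:normalization}(2), $\tr_{V'}$ vanishes on $U$. But by (E4) and \eqref{N}, $V'$ has length $2^{|\Delta_1^+|}$ as a $U_0$-module. Since $p$ is odd, some simple $U_0$-module occurs in it with multiplicity prime to $p$. Hence $\tr_{V'}$ does not vanish on $U_0$, a contradiction.

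Reducing \eqref{compare} modulo $\m$, we see that $\operatorname{rk}V$ is the rank of the left multiplication by $T$ on $U/\m U$. If $T^2\notin\m$, this is $N^2$.

Suppose $T^2\in\m$. Extend $z_1=T^2$ to a regular system of parameters $z_1,z_2,\dots$ of $Z_\m$. On $U/\m U$, the image of $T$ is included in its kernel. Conversely, if $Tu=\sum_i z_iu_i$ in $U_\m$, then $z_1u=\sum_i z_iTu_i$. Reading this modulo $\m^2U_\m$ gives $u\equiv Tu_1$ modulo $\m U_\m$. So the image equals the kernel, and the rank is $N^2/2$.
\end{proof}

\subsection{}\label{subsec:Azumaya}
A maximal ideal $\m\subset Z$ is an \emph{Azumaya point} if $U_\m$ is an Azumaya $Z_\m$-algebra. Since $U$ is a prime affine algebra, finite over its centre and of PI degree $N$, this holds if and only if $\m$ annihilates a simple module of dimension $N$. In that case $U/\m U\simeq\operatorname{Mat}_N(\Bbbk)$. See \cite[Sect.~3]{BGl}.

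\begin{theorem}\label{thm:Azumaya}
For $x=(\chi,W\lambda)\in X$ and $\m=\varphi(x)$, the following are equivalent:
\begin{itemize}
\item[(i)] $\m$ is an Azumaya point;
\item[(ii)] some, or equivalently every, baby Verma module over $x$ is simple as a module;
\item[(iii)] $Z_\m$ is regular, and $T^2\notin\m$;
\item[(iv)] $\lambda$ is strongly typical, and $X$ is smooth at $x$.
\end{itemize}
\end{theorem}
\begin{proof}
We have (i) $\Leftrightarrow$ (ii) by the preceding paragraph, and (iii) $\Leftrightarrow$ (iv) by Proposition \ref{prop:t} and Theorem \ref{thm:normal}. If (iii) holds, then $\operatorname{rk}V=N^2$ by Proposition \ref{prop:rank}. Since $\dim V=N$, \eqref{rank} shows that $V$ is simple. This proves (iii) $\Rightarrow$ (ii).

Assume (i), and suppose $(\lambda,\alpha)=0$ for some $\alpha\in\Delta_1$. Lemma \ref{lem:singular} gives a baby Verma module over $x$ which has a non-zero proper submodule or a non-scalar endomorphism. This contradicts (ii). Hence $T^2\notin\m$.

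Let $V$ be a baby Verma module over $x$. Since $U_0$ has finite global dimension and $U$ is free over $U_0$, the module $U\otimes_{U_0}V$ has finite projective dimension over $U$. By Lemma \ref{lem:T}(2), so does $V$. As $U_\m$ is free over $Z_\m$, the $Z_\m$-module $V\simeq(Z/\m)^N$ has finite projective dimension. Therefore $Z_\m$ is regular, and (iii) holds.
\end{proof}

\begin{corollary}\label{cor:BG}
The Azumaya locus is included in the smooth locus of $\Spec Z$. The two coincide if and only if $\g$ is neither $\osp(2m+1|2n)$, $m\ge0$, nor $G(3)$.
\end{corollary}
\begin{proof}
If all odd roots are isotropic, typical weights are strongly typical, and Theorems \ref{thm:normal} and \ref{thm:Azumaya} describe the same locus. If $\alpha\in\Delta_1$ is not isotropic, the general point of the divisor $D_\alpha$ is typical by (R1), and is smooth since $X$ is normal. Its image is a smooth point which is not Azumaya.
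\end{proof}

We can also locate the analogues of the Steinberg module.

\begin{corollary}\label{cor:Steinberg}
The ideal $\m=\varphi(\chi,W\lambda)$ annihilates a simple projective $U_\chi$-module if and only if $\lambda$ is strongly typical and $\lambda+\nu\notin W\lambda$ for all $0\ne\nu\in\Lambda$.
\end{corollary}
\begin{proof}
We may assume $\chi(\n_0^+)=0$. Then $U_\chi$ is free over the local subalgebra generated by $\n^+$, which has dimension $N$. So a simple projective module has dimension $N$, and its central character is an Azumaya point. At an Azumaya point $\m$, the corresponding factor of $U_\chi$ is a matrix algebra over the local ring of the fibre of $X\to\g_0^{*(1)}$. Its simple module is projective exactly when that local ring is $\Bbbk$. Now apply Lemma \ref{lem:unramified} and Theorem \ref{thm:Azumaya}, noting that $X$ is smooth wherever it is \'etale over $\g_0^{*(1)}$.
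\end{proof}

\section{Simple supermodules of maximal dimension}\label{sec:super}

A simple supermodule of dimension $N$ may split into two simple modules, and then it lies outside the Azumaya locus. To account for these supermodules we use the commutative subalgebra
$$Z[T]=Z\oplus ZT\simeq Z[s]/(s^2-T^2)$$
of $U$. Since this is free over $Z$ and $p\ne2$, it is regular at the maximal ideals over $\m$ if and only if
\begin{equation}\label{regular}
Z_\m\text{ is regular, and }T^2\notin\m^2 .
\end{equation}

\begin{theorem}\label{thm:super}
For a maximal ideal $\m\subset Z$, the following are equivalent:
\begin{itemize}
\item[(i)] $\m$ annihilates a simple supermodule of dimension $N$;
\item[(ii)] every baby Verma module annihilated by $\m$ is a simple supermodule;
\item[(iii)] $\Spec Z[T]$ is smooth at the points over $\m$.
\end{itemize}
\end{theorem}
\begin{proof}
(ii) $\Rightarrow$ (i). This holds since $\varphi$ is surjective.

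(iii) $\Rightarrow$ (ii). By \eqref{regular} and Theorem \ref{thm:normal}, there is only one point $x=(\chi,W\lambda)$ over $\m$, and $\lambda$ is typical. By Proposition \ref{prop:normalization}(3) and Section \ref{subsec:modules}, it suffices to treat one baby Verma module $V$ over $x$. If $T^2\notin\m$, Theorem \ref{thm:Azumaya} applies.

Otherwise $(\lambda,\alpha)=0$ for a non-isotropic odd root $\alpha$, and we take $V$ and $J$ as in Lemma \ref{lem:singular}(2). By Proposition \ref{prop:rank}, $\operatorname{rk}V=N^2/2$. If $J^2=0$, then $V$ is an extension of two isomorphic modules of dimension $N/2$, so that $\operatorname{rk}V\le N^2/4$. Hence $J^2$ is a non-zero scalar. Then $V$ is the direct sum of the two eigenspaces $V_\pm$ of $J$, which are submodules interchanged by the parity operator. In \eqref{rank} we now have $d_i\le N/2$ and $\sum d_i\le N$. The equality $\operatorname{rk}V=N^2/2$ forces $V_+$ and $V_-$ to be simple and non-isomorphic. They are thus the only non-zero proper submodules, and neither is graded.

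(i) $\Rightarrow$ (iii). Up to parity, the given supermodule is a baby Verma module over a point $x=(\chi,W\lambda)$ with $\varphi(x)=\m$. As above, all baby Verma modules over $x$ are then simple supermodules. By Lemma \ref{lem:singular}(1), $\lambda$ is typical.

If $\lambda$ is strongly typical, $T$ acts as a non-zero multiple of the parity operator, so that every submodule is graded. Then Theorem \ref{thm:Azumaya} gives \eqref{regular}.

It remains to treat the case when $\lambda$ is typical but not strongly typical. We must prove that $X$ is smooth at $x$, and that the function \eqref{T2} has non-zero differential there. We do this in three steps.

\emph{Step 1.} Here $\g$ is $\osp(2m+1|2n)$, or $G(3)$, in which case we set $n=1$. We have $G=\mathrm{Sp}_{2n}\times G'$, and the non-isotropic odd roots are the weights $\pm\delta_1,\dots,\pm\delta_n$ of the natural $\mathrm{Sp}_{2n}$-module. Let $\sum\lambda_j\delta_j$ be the symplectic component of $\lambda$. Using $W$, we arrange that $\lambda_n=0$, and that $\lambda_j\in\mathbb{F}_p$ exactly for the last $k$ indices $j$, where $k\ge1$. Choose a positive system which is adapted to $\delta_n$ and contains the standard positive roots of $\mathfrak{sp}_{2n}$.

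Regard the symplectic component of $\chi$ as a matrix, via the trace form. Its generalized $0$-eigenspace has dimension $2k$. Set
$$L_0=\mathrm{Sp}_{2k},\qquad L_1=\mathrm{Sp}_{2n-2k}\times G',$$
where $L_0$ corresponds to the last $k$ indices, and write $\g_0^*=\mathfrak{l}_0^*\oplus\mathfrak{l}_1^*\oplus Q$. Here $\mathfrak{l}_i=\operatorname{Lie}L_i$, and $Q$ is the $(-1)$-eigenspace of the central element $-1$ of $L_0$. After conjugation, $\chi=\chi_0+\chi_1$ with $\chi_i\in\mathfrak{l}_i^*$ and $\chi_0$ nilpotent. By (E1) for $L_0\times L_1$, we may also assume $(\chi,\lambda)\in Y$.

We claim that $\chi_0$ is regular in $\mathfrak{l}_0^*$. The non-regular nilpotent elements of $\mathfrak{sp}_{2k}$ form the closure of the subregular orbit, which is the Richardson orbit of every minimal parabolic subalgebra; see \cite{J2}. So if $\chi_0$ were not regular, we could conjugate it within $L_0$ so as to vanish, in addition, on the root space for $-2\delta_n$. Then the image of the map $J$ of Lemma \ref{lem:singular}(2) would be a non-zero proper graded submodule, a contradiction.

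\emph{Step 2.} For $\mu$ in the span of $\delta_{n-k+1},\dots,\delta_n$, the pair $(\chi+\wp(\mu),\lambda+\mu)$ lies in $Y$. Let $x_\mu\in X$ be its image. Being a simple supermodule is an open condition in a family, so $V(\chi+\wp(\mu),\lambda+\mu)$ is a simple supermodule for general $\mu$.

Moreover, $\lambda+\mu$ is strongly typical for general $\mu$. Indeed, $\lambda$ is typical and $\lambda_j\ne0$ for $j\le n-k$, so the only odd roots orthogonal to $\lambda$ are among $\pm\delta_j$, $j>n-k$. By the case already treated, $X$ is smooth at $x_\mu$ for general $\mu$.

\emph{Step 3.} Let $\cc_i$ and $X_i$ be defined for $L_i$ as $\cc$ and $X$ were for $G$. On the symplectic factor, the natural morphism $\cc_0\times\cc_1\to\cc$ is the multiplication of the two monic polynomials whose roots are the $\lambda_j^2$ for $j>n-k$ and for $j\le n-k$. It is \'etale wherever these polynomials are coprime. For $\mu=0$ and for general $\mu$, this is so both at $\lambda+\mu$ and at $\wp(\lambda+\mu)$. Also, by invariance, the differential of $\pi$ at a point of $\mathfrak{l}_0^*\oplus\mathfrak{l}_1^*$ vanishes on $Q$. For these $\mu$, \eqref{X} therefore gives a decomposition of the tangent space,
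\begin{equation}\label{tangent}
\operatorname{Tan}_{x_\mu}X\simeq Q^{(1)}\oplus\operatorname{Tan}X_0\oplus\operatorname{Tan}X_1,
\end{equation}
where the last two spaces are taken at the corresponding points.

The point of $X_1$ does not depend on $\mu$. By Step 2 and a count of dimensions in \eqref{tangent}, it is a smooth point. Since $\chi_0$ is regular, (E2) shows that $X_0\to\cc_0$ is smooth at the point of $X_0$ which corresponds to $\mu=0$. Hence $X$ is smooth at $x$, again by \eqref{tangent}.

Finally, $\prod_{j>n-k}\lambda_j^2$ is one of the coordinates of the affine space $\cc_0$, so that its differential is non-zero on $\operatorname{Tan}X_0$. As a function on $\cc_0\times\cc_1$, $t^2$ is the product of this coordinate, which vanishes at $\lambda$, with a function which does not. Therefore \eqref{T2} has non-zero differential at $x$, as desired.
\end{proof}

\begin{rem}\label{rem:explicit}
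The proof gives an explicit form of the criterion. A baby Verma module over $x=(\chi,W\lambda)$ is a simple supermodule if and only if $\lambda$ is typical, $X$ is smooth at $x$, and one of the following holds:
\begin{itemize}
\item[(a)] $\lambda$ is strongly typical;
\item[(b)] $\lambda$ is not strongly typical, and the symplectic component of $\chi$, regarded as a $2n\times2n$ matrix, has a one-dimensional kernel.
\end{itemize}
Indeed, the condition on the kernel says that $\chi_0$ is regular. Step 1 shows that this is necessary, and the last paragraph of Step 3 shows that it gives $T^2\notin\m^2$. In case (a) the supermodule remains simple as a module. In case (b) it is the direct sum of two non-isomorphic simple modules of dimension $N/2$.
\end{rem}

\end{document}
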